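# Exact ground states of the Hubbard–Holstein model with double exchange and superexchange

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hubbard–Holstein model with double exchange and superexchange is studied with quantum phonons and unrestricted classical core spins. The many-electron energy is shown to be bounded below by a sum of two-site energies. At half filling this bound gives the exact ground state above an explicit value of the superexchange, for every dimension, Coulomb repulsion, electron-phonon ($e$-ph) coupling and phonon frequency. The ground states are parallel sheets of canted dimers, or the Néel state. At strong coupling the magnetic transition is located at every electron concentration. It occurs at $JS^2\simeq t^2/4E_p$, where $E_p$ is the polaron energy, and it lies inside the small-polaron regime.

---

The magnetism of doped manganites reflects a competition between ferromagnetic double exchange (DE) and antiferromagnetic superexchange (SE) [1]. The carriers also couple strongly to the lattice [2]. Chatterjee and Das [3] combined these ingredients in a many-electron model. Using a variational phonon basis, Hartree–Fock factorization and one canting angle for all bonds, they obtained $\cos(\theta/2)=pt_p/2JS^2$, where $t_p$ is the polaronic hopping and $p$ depends on the filling. In their solution the magnetic transition accompanies the polaron crossover. The problem of one electron on two sites was treated perturbatively in Ref. [4] and solved exactly by Capone and Ciuchi [5].

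Without phonons, uniform canting is known to be unstable [6]. Numerical and variational work finds island phases instead [7], including canted dimers on the chain [8] and on the honeycomb lattice [9]. For free fermions with a quadratic cost for the bond amplitudes, Rokhsar proved that dimers minimize the energy [10]. His argument uses the one-particle spectrum, so it does not apply with Coulomb repulsion or quantum phonons. Cluster lower bounds [11] do allow interactions, but they are generally not attained. We know of no exact many-electron ground state of the DE–SE model with quantum phonons.

In this work we prove an inequality that replaces Rokhsar's argument in the interacting case (Theorem 1). It reduces the half-filled lattice problem exactly to the two-site problem and determines all minimizing spin configurations (Theorem 2). It also locates the strong-coupling transition at every filling (Theorem 3).

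The Hamiltonian is

$$
H=-\sum_{i,j,\sigma}h_{ij}c^\dagger_{i\sigma}c_{j\sigma}+U\sum_i n_{i\uparrow}n_{i\downarrow}+\omega_0\sum_i b_i^\dagger b_i+g\omega_0\sum_i n_i(b_i+b_i^\dagger)+K\sum_{\langle ij\rangle}\cos\theta_{ij}. \tag{1}
$$

Here $K=JS^2>0$, $g\ge0$, and $\theta_{ij}\in[0,\pi]$ is the angle between neighbouring classical core spins. The lattice $\Lambda$ is a periodic $d$-dimensional cube whose side $L$ is a multiple of 4, and $z=2d$. We treat two versions, with $r$ electron species.

- For $r=2$, $h_{ij}=t\cos(\theta_{ij}/2)$ on bonds. This is the model of Ref. [3].
- For $r=1$, the electrons are spinless and $U$ is absent. The matrix $h$ is Hermitian with $|h_{ij}|=t\cos(\theta_{ij}/2)$ on bonds. This is the usual infinite Hund coupling limit, with Berry phases allowed.

A ground state minimizes the energy over all core spins and all $N$-electron states, which we take to have a definite number of each species. Half filling means $N=r|\Lambda|/2$.

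Put $E_p=g^2\omega_0$, $U_{\rm eff}=U-2E_p$ and $B_i=b_i+gn_i$, and define

$$
H_i=\omega_0B_i^\dagger B_i+V(n_i),\qquad s_i^2=\sum_j|h_{ij}|^2\le zt^2 .
$$

For $r=1$ we set $V=0$. For $r=2$ we set $V(n)=\frac12U_{\rm eff}(n-1)^2-\frac12\min(0,U_{\rm eff})$. In both cases $\min V=0$ and $V(n)=V(r-n)$. Since $\cos\theta=2\cos^2(\theta/2)-1$,

$$
H=E_N+\sum_iH_i-\sum_{i,j,\sigma}h_{ij}c^\dagger_{i\sigma}c_{j\sigma}+\frac K{t^2}\sum_is_i^2 . \tag{2}
$$

The constant is $E_N=-\frac12Kz|\Lambda|-E_pN$ for $r=1$. For $r=2$ it contains the further terms $\frac12U_{\rm eff}(N-|\Lambda|)+\frac12\min(0,U_{\rm eff})|\Lambda|$.

Let $-f(s)$ be the lowest eigenvalue of the two-site Hamiltonian

$$
H_1+H_2-sT,\qquad T=\sum_\sigma(c^\dagger_{1\sigma}c_{2\sigma}+{\rm h.c.}),
$$

with one electron of each species. For $r=1$ this is the quantum Rabi model. We have $f(0)=0$ and $|f(s)-f(s')|\le r|s-s'|$. Also $f(s)>0$ for $s>0$, as one sees by adding a small multiple of $T\psi_0$ to a zero-energy state $\psi_0$ of definite occupations.

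Following Lieb [12], we write the two-site wave function as a matrix. Let $q_i=(b_i+b_i^\dagger)/\sqrt2$, and let $\nu\in\{0,1\}^r$ list the occupations of site 1. A state is a family of functions $M_\nu(q_1,q_2)$. If creation operators are ordered by species, $T$ flips one entry of $\nu$ with amplitude $+1$. The reflection $q_2\to-q_2-\sqrt2\,gr$ turns $H_2$ at occupations $1-\nu$ into $H_1$ at occupations $\nu$.

Read as integral kernels, the $M_\nu$ form a Hilbert–Schmidt operator $M$ on the one-site space that commutes with each $n_\sigma$. The two-site Hamiltonian becomes

$$
M\mapsto H_1M+MH_1-s\sum_\sigma\left(c_\sigma^\dagger Mc_\sigma+c_\sigma Mc_\sigma^\dagger\right). \tag{3}
$$

Thus every such operator $W\geq0$ with ${\rm Tr}\,W^2=1$ obeys

$$
{\rm Tr}(W^2H_1)-s\sum_\sigma{\rm Tr}(Wc_\sigma^\dagger Wc_\sigma)\ \ge\ -\tfrac12f(s), \tag{4}
$$

with equality only if $W$ is a ground state of (3).

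We now bound the hopping energy of an arbitrary lattice state $\psi$. Let $\rho_i$ be its reduced density matrix on site $i$, including the oscillator, and put $W_i=\rho_i^{1/2}$. This operator commutes with each $n_{i\sigma}$. Fix a species $\sigma$. Call a bounded operator on site $i$ *lowering* if it reduces $n_{i\sigma}$ by one and preserves the occupation of the other species, if there is one. It may act arbitrarily on the oscillator.

**Lemma.** *For every Hermitian matrix $h$ with zero diagonal and all lowering operators $X_i$,*

$$
\Big|\sum_{i,j}h_{ij}\langle X_i^\dagger X_j\rangle\Big|\le\sum_is_i\,{\rm Tr}(W_iX_i^\dagger W_iX_i). \tag{5}
$$

*Proof.* We first establish two elementary bounds and then interpolate.

(i) Let $Y_j$ be lowering operators of norm at most one, and put $D=\sum_jh_{ij}Y_j$. Odd operators on different sites anticommute. Moreover, $Y_j^\dagger Y_j$ and $Y_jY_j^\dagger$ live on the orthogonal subspaces $n_{j\sigma}=1$ and $n_{j\sigma}=0$. Hence

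$$\{D,D^\dagger\}=\sum_j|h_{ij}|^2\{Y_j,Y_j^\dagger\}\le s_i^2,$$

and so $\|D\|\le s_i$.

(ii) If $X$ is lowering on site $i$ and $D$ is an odd operator on the other sites, then

$$|\langle X^\dagger D\rangle|\le\|D\|\,\|W_iXW_i\|_1,$$

where $\|\cdot\|_1$ is the trace norm. This is the easy half of Uhlmann's theorem [13]. To see it, put site $i$ first in a Jordan–Wigner ordering, so that $D=(-1)^{n_i}\otimes D'$. Take a Schmidt decomposition $\psi=\sum_\alpha w_\alpha e_\alpha\otimes e'_\alpha$. Then

$$\langle X^\dagger D\rangle={\rm Tr}\big[W_iX^\dagger(-1)^{n_i}W_i\,G^{\mathsf T}\big],\qquad G_{\alpha\beta}=\langle e'_\alpha,D'e'_\beta\rangle .$$

The claim follows because $\|G\|\le\|D\|$ and $(-1)^{n_i}$ commutes with $W_i$.

(iii) Suppose first that $X_i=P_iX_iP_i$, where $P_i$ is the spectral projection of $\rho_i$ on finitely many nonzero eigenvalues. Take the polar decomposition $\xi_i=W_i^{1/2}X_iW_i^{1/2}=u_i|\xi_i|$ and define

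$$
X_i(\zeta)=W_i^{-\zeta}\,u_i|\xi_i|^{2\zeta}\,W_i^{-\zeta},
$$

with powers taken on the supports. This is the analytic family used in the interpolation of noncommutative $L^p$ spaces [14]. Each $X_i(\zeta)$ is lowering, and $X_i(\frac12)=X_i$. On the line ${\rm Re}\,\zeta=0$ we have $\|X_i(\zeta)\|\le1$. On the line ${\rm Re}\,\zeta=1$ we have

$$\|W_iX_i(\zeta)W_i\|_1={\rm Tr}\,|\xi_i|^2={\rm Tr}(W_iX_i^\dagger W_iX_i)\equiv m_i .$$

The function

$$
F(\zeta)=\sum_{i,j}h_{ij}\big\langle X_i(\bar\zeta)^\dagger X_j(1-\zeta)\big\rangle
$$

is entire, and it is bounded for $0\le{\rm Re}\,\zeta\le1$. On ${\rm Re}\,\zeta=1$, sum over $j$ first. Then (i) and (ii) give $|F|\le\sum_is_im_i$. On ${\rm Re}\,\zeta=0$, take the complex conjugate and sum over $i$ first, which gives the same bound. By the three-lines theorem the bound holds at $\zeta=\frac12$. This is (5).

For general $X_i$, apply this result to $P_iX_iP_i$ and let $P_i$ increase to the support projection of $\rho_i$. That projection is even and fixes $\psi$, so the left side converges to the left side of (5). The right side converges because $P_i\xi_iP_i\to\xi_i$ in Hilbert–Schmidt norm. ∎

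Applying (5) with $X_i=c_{i\sigma}$ for each species, and then (4) on each site, gives the following result.

**Theorem 1.** *On any finite graph, for any Hermitian $h$ with zero diagonal and any electron number,*

$$
\sum_iH_i-\sum_{i,j,\sigma}h_{ij}c_{i\sigma}^\dagger c_{j\sigma}\ \ge\ -\frac12\sum_if(s_i). \tag{6}
$$

*In particular, for every configuration of the core spins,*

$$
H\ \ge\ E_N+\frac12\sum_i\Phi(s_i),\qquad \Phi(s)=\frac{2Ks^2}{t^2}-f(s). \tag{7}
$$

To attain this bound, the core spins must cut the lattice into dimers. Call a bond *active* if $\theta_{ij}\ne\pi$. A *sheet* is the set of all $L^{d-1}$ bonds between two adjacent lattice hyperplanes.

Choose an even number of parallel sheets that share no sites. Give each intervening slab perfect Néel order, and let the staggered magnetization alternate from slab to slab between two directions at an angle $\pi-\theta$. Only the chosen sheets are then active. The electronic problem separates into single sites and dimers with hopping $s=t\cos(\theta/2)$, since phases can be gauged away on each dimer. A dimer holding one electron of each species contributes $\Phi(s)$ to $H-E_N$.

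Let $\varepsilon\le0$ be the minimum of $\Phi$ on $[0,t\sqrt z]$, and let $\mathcal M$ be the set of minimizers. The construction can reach this minimum when

$$
\mathcal M\cap[0,t]\neq\emptyset . \tag{8}
$$

Condition (8) holds for all $U$, $g$ and $\omega_0$ if $K\ge rt/4$. Indeed, for $s>t$ we then have $\Phi(s)-\Phi(t)\ge(s-t)[2K(s+t)/t^2-r]>0$. We show below that a much smaller $K$ suffices at strong coupling.

**Theorem 2.** *Assume (8). At half filling the ground-state energy of (1) is exactly*

$$
E_G=E_N+\frac{|\Lambda|}2\,\min_{0\le\theta\le\pi}\Big[2K\cos^2\frac\theta2-f\Big(t\cos\frac\theta2\Big)\Big]. \tag{9}
$$

*Suppose also that $r=2$, or that $r=1$ and $g>0$. Then a spin configuration is a ground state if and only if both of the following hold:*

*(a) its active bonds form complete parallel sheets that share no sites;*

*(b) $s_i\in\mathcal M$ at every site.*

*In particular, if $\varepsilon<0$ the sheets cover the lattice, and no uniformly canted state is a ground state.*

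*Proof.* Equation (7) gives $E_G\ge E_N+\varepsilon|\Lambda|/2$. Covering the lattice with $L/2$ sheets attains this value, which proves (9). Any configuration obeying (a) and (b) also attains it. Uncovered sites occur only if $0\in\mathcal M$. Their number is even, so they can be half filled with $H_i=0$ on each.

Conversely, take a ground state $\psi$. Equality must hold at each step leading to (7). Thus $s_i\in\mathcal M$, each $W_i$ is a ground state of (3) with $s=s_i$, and (5) is an equality at $X_i=c_{i\sigma}$. Fix $\sigma$ and a site $i$ with $s_i>0$. Write $W=W_i$ and $c=c_{i\sigma}$, and introduce the normalized fermion mode

$$a_i=s_i^{-1}\sum_jh_{ij}c_{j\sigma}.$$

*Step 1: the support of $W$.* The eigenvalue equation for (3) gives

$$
W=\int_0^\infty e^{-\tau f(s_i)}e^{-\tau H_i}\,R\,e^{-\tau H_i}\,d\tau,\qquad R=s_i\sum_{\sigma'}\big(c_{\sigma'}^\dagger Wc_{\sigma'}+c_{\sigma'} Wc_{\sigma'}^\dagger\big)\ge0 .
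$$

If $Wv=0$, continuity at $\tau=0$ gives $\langle v,Rv\rangle=0$, and hence $Wcv=Wc^\dagger v=0$. As in Ref. [12], the support projection of $W$ therefore commutes with $c$. It follows that $Wc$ is a Hilbert–Schmidt limit of operators $XW$ with $X$ lowering: take $X=WcPW^{-1}$ with $P$ as in (iii). Likewise $Wc^\dagger$ is a limit of operators $X^\dagger W$.

*Step 2: each site has a partner mode.* By the Lemma, the Hermitian form

$$\sum_js_j{\rm Tr}(W_jX_j^\dagger W_jX_j)-\sum_{j,l}h_{jl}\langle X_j^\dagger X_l\rangle$$

is nonnegative. It vanishes at $X_j=c_{j\sigma}$, so its first variation there is zero. For every lowering $X$ on site $i$, this gives

$$
\langle X\psi,a_i\psi\rangle={\rm Tr}\big[(XW)^\dagger Wc\big],\qquad
\langle X^\dagger\psi,a_i^\dagger\psi\rangle=-{\rm Tr}\big[(X^\dagger W)^\dagger Wc^\dagger\big].
$$

The second identity follows from the first by complex conjugation and anticommutation.

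For operators $A$ on site $i$, the map $AW\mapsto A\psi$ is an isometry. By Step 1, the projection of $a_i\psi$ on the closure of $\{X\psi\}$ has squared norm ${\rm Tr}(c^\dagger W^2c)=1-\langle n_{i\sigma}\rangle$. The projection of $a_i^\dagger\psi$ on the closure of $\{X^\dagger\psi\}$ has squared norm $\langle n_{i\sigma}\rangle$. These add up to $1=\|a_i\psi\|^2+\|a_i^\dagger\psi\|^2$, so nothing is lost in either projection:

$$
a_i\psi\in\overline{\{X\psi\}},\qquad a_i^\dagger\psi\in\overline{\{X^\dagger\psi\}} . \tag{10}
$$

Consequently $n_{i\sigma}a_i\psi=0$ and $(1-n_{i\sigma})a_i^\dagger\psi=0$. Together these say that

$$
Q_i\psi=\psi,\qquad Q_i=n_{i\sigma}+a_i^\dagger a_i . \tag{11}
$$

*Step 3: $h^2$ is diagonal.* Let $l\ne i$ lie on the same sublattice as $i$, with $s_l>0$. Since $h_{il}=0$, the operator $X_i^\dagger X_l$ raises $Q_i$ by one, and by (11) its expectation vanishes. Applying (10) at both sites gives

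$$\langle a_i\psi,a_l\psi\rangle=\langle a_l^\dagger\psi,a_i^\dagger\psi\rangle=0 .$$

The sum of these two numbers is $\{a_i^\dagger,a_l\}=(h^2)_{li}/s_is_l$. The remaining off-diagonal entries of $h^2$ vanish trivially.

*Step 4: no site has two active bonds.* For $r=2$ this follows at once from Step 3, because $h_{ij}\ge0$.

For $r=1$, Step 3 implies that $Q_i$ commutes with the hopping term. Equation (11) and the Schrödinger equation give $[H,Q_i]\psi=0$. As $g>0$, this means $\Gamma\psi=0$, where

$$
\Gamma=\Big[\sum_jq_jn_j,\ a_i^\dagger a_i\Big]=a_\perp^\dagger a_i-a_i^\dagger a_\perp,
$$

$$
a_\perp=\frac1{s_i}\sum_jh_{ij}(q_j-\bar q)c_j,\qquad \bar q=\frac1{s_i^2}\sum_j|h_{ij}|^2q_j .
$$

Divide $\Gamma$ by $1+\sum_jq_j^2$, with $j$ running over the neighbours of $i$. The result is bounded and commutes with all operators on site $i$. By (10) it also annihilates $a_i\psi$ and $a_i^\dagger\psi$.

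Now $[\Gamma,a_i]=a_\perp$ and $[\Gamma,a_i^\dagger]=a_\perp^\dagger$. Hence $a_\perp\psi=a_\perp^\dagger\psi=0$ for almost every value of the oscillator coordinates. Therefore

$$\{a_\perp,a_\perp^\dagger\}=s_i^{-2}\sum_j|h_{ij}|^2(q_j-\bar q)^2$$

vanishes on a set of coordinates of positive measure. This is possible only if a single $h_{ij}$ is nonzero.

*Step 5: sheets.* For $d=1$ we are done. For $d\ge2$, consider a plaquette containing an active bond. By Step 4 the two adjacent bonds are antiparallel, so the opposite bond is active with the same angle. Active bonds therefore fill complete sheets. Two sheets of different orientation would share a site, so all sheets are parallel. ∎

Equation (9) replaces the variational energy and canting formula of Ref. [3] at half filling. It also shows that the two-site solution [5] is exact for the half-filled spinless lattice.

Two cases are elementary. For $r=1$ and $g=0$ we have $f(s)=s$ and $\varepsilon=-t^2/8K$, which agrees with the chain energy of Ref. [8]. For $r=2$ and $g=0$ we have $f(s)=\sqrt{U^2/4+4s^2}-|U|/2$. Condition (8) then reads $K\ge t^2/\sqrt{4t^2+U^2/4}$, and the dimer angle obeys

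$$
\cos^2\frac\theta2=\max\Big(0,\ \frac{t^2}{4K^2}-\frac{U^2}{16t^2}\Big).
$$

To study other fillings we need estimates of $f$. The symmetric oscillator of the dimer decouples. The remaining oscillator has the displaced annihilation operator $B=(B_1-B_2)/\sqrt2$ and number operator $\mathcal N=B^\dagger B$. A hop from its ground state creates $m$ phonons with probability $p_m=e^{-2g^2}(2g^2)^m/m!$. The second-order coefficients $\chi$ below are of the kind familiar from strong-coupling expansions [15].

For $r=1$ and $0\le s<g\omega_0/2$,

$$
f(s)\le se^{-g^2}+\frac{\chi s^2}{1-2s/g\omega_0},\qquad \chi=\sum_{m\ge1}\frac{p_m}{m\omega_0}. \tag{12}
$$

To prove this, write the dimer Hamiltonian as $\omega_0\mathcal N-s\sigma_x$, with $\sigma_z=n_1-n_2$. Let $P$ project on $\mathcal N=0$, and let $\mathcal N^{-1/2}$ vanish on that subspace. Then

$$\|P\sigma_xP\|=e^{-g^2},\qquad \|(\omega_0\mathcal N)^{-1/2}\sigma_xP\|^2=\chi .$$

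Next use $\sqrt2\,g\sigma_x=\sigma_z[B,\sigma_x]$, together with $\|\mathcal N^{-1/2}B\|=\sqrt2$ and $\|B\mathcal N^{-1/2}\|=1$. These give $\|\mathcal N^{-1/2}\sigma_x\mathcal N^{-1/2}\|\le2/g$. A normalized state with $\langle\omega_0\mathcal N\rangle=\beta^2$ thus has energy at least

$$(1-2s/g\omega_0)\beta^2-2s\sqrt\chi\,\beta-se^{-g^2}.$$

Minimizing over $\beta$ proves (12).

In the other direction, the product of a coherent oscillator state and an electron state with $\langle\sigma_x\rangle=v$ can reach the energy $E_pv^2/2-sv$. Hence

$$
f(s)\ge s^2/2E_p\qquad(r=1,\ s\le E_p). \tag{13}
$$

For $r=2$ and $\Delta\equiv2E_p-U>0$,

$$
\frac{\chi s^2}{1+\chi s^2/\Delta}\le f(s)\le\frac{\chi s^2}{1-4s^2/\omega_0\Delta},\qquad \chi=4\sum_{m\ {\rm even}}\frac{p_m}{\Delta+m\omega_0}. \tag{14}
$$

The upper bound requires $4s^2<\omega_0\Delta$. Here $T$ has norm 2. It connects the sector with an on-site pair, whose Hamiltonian is $\omega_0\mathcal N$, to the sector with separated electrons, whose Hamiltonian is $H'=\Delta+\omega_0\mathcal N$.

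Let $P$ project on the two zero-energy pair states. Their symmetric and antisymmetric combinations diagonalize $PTH'^{-1}TP$. The eigenvalues are $\chi$ and the corresponding sum over odd $m$. The former is larger, because

$$\sum_m\frac{(-1)^mp_m}{\Delta+m\omega_0}=\int_0^\infty e^{-\Delta\tau-2g^2(1+e^{-\omega_0\tau})}\,d\tau>0 . \tag{15}$$

With $\psi_0$ the symmetric combination, the trial state $\psi_0+sH'^{-1}T\psi_0$ gives the lower bound in (14). For the upper bound, let $\alpha^2$ and $\beta^2$ be the unperturbed energies of the two components of a normalized state. Its energy is at least

$$\alpha^2+\beta^2-2s\sqrt\chi\,\beta-\frac{4s\alpha\beta}{\sqrt{\omega_0\Delta}},$$

and minimizing over $\alpha$ and $\beta$ completes the proof.

For both values of $r$, concentration of the Poisson distribution gives $2E_p\chi\to1$ as $g\to\infty$ at fixed $\omega_0$ and $U$.

We measure the departure from Néel order by

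$$
C=\frac1{t^2|\Lambda|}\sum_is_i^2=\frac2{|\Lambda|}\sum_{\langle ij\rangle}\cos^2\frac{\theta_{ij}}2 .
$$

Put $x_e=N/|\Lambda|$ and $y=\min(x_e/r,\,1-x_e/r)$. For $r=2$ we take $N$ even.

**Theorem 3.** *(a) Let $r=2$ and $\Delta>0$. If $4zt^2<\omega_0\Delta$ and*

$$K>\frac{\chi t^2}{2(1-4zt^2/\omega_0\Delta)},$$

*then at every filling the Néel state is the only minimizing spin configuration, and $E_G=E_N$. If $K<\chi t^2/2$ and $yL\ge2$, the Néel state is not a ground state.*

*(b) Let $K=\lambda t^2/4E_p$, and let $g\to\infty$ with $\lambda$, $t$, $\omega_0$, $U$ and $d$ fixed. Uniformly in $L$ and $N$, every ground state satisfies*

$$
\begin{aligned}
\lambda>1:&\quad C=0\ \ (r=2,\ g\text{ large}),\qquad C=O(g^4e^{-2g^2})\ \ (r=1),\\
\lambda<1:&\quad C\ge2y-4/L-o(1).
\end{aligned}
$$

*In both cases $\sum_i\langle B_i^\dagger B_i\rangle\le ztN/\omega_0$.*

*Proof.* Let $N_D$ be the largest multiple of $2L^{d-1}$ not exceeding $y|\Lambda|$. Form $N_D$ dimers in sheets, and place the remaining electrons $r$ to a site on the other sites, where they have $H_i=0$. There is room for them by the definition of $y$. Combining this trial state with (7), every ground state obeys

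$$
\frac12\sum_i\Phi(s_i)\le E_G-E_N\le N_D\,\Phi(s)\qquad(0\le s\le t). \tag{16}
$$

In particular $E_G\le E_N$, and the Néel configuration has lowest energy $E_N$.

Under the first assumption of (a), Eq. (14) gives $\Phi>0$ on $(0,t\sqrt z]$. So every $s_i$ vanishes. Under the second assumption, $\Phi(s)<0$ for small $s>0$ and $N_D>0$. So $E_G<E_N$.

For (b), Eqs. (12)–(14) give, uniformly for $s\le t\sqrt z$,

$$
\Phi(s)\ge\frac{\lambda-1-o(1)}{2E_p}\,s^2-se^{-g^2},\qquad \Phi(t)\le\frac{\lambda-1+o(1)}{2E_p}\,t^2 .
$$

The term $se^{-g^2}$ is absent for $r=2$. Also $\sum_is_i\le|\Lambda|t\sqrt C$.

If $\lambda>1$, the inequality $\sum_i\Phi(s_i)\le0$ gives $C=0$ for $r=2$. For $r=1$ it gives $\sqrt C\le2E_pe^{-g^2}/[t(\lambda-1-o(1))]$. If $\lambda<1$, Eq. (16) with $s=t$ and the bound $C\le z$ give $C\ge2N_D/|\Lambda|-o(1)$. This is the stated estimate.

Finally, $E_G\le E_N$ and Eq. (2) show that $\sum_i\langle H_i\rangle$ is at most the magnitude of the hopping energy. That magnitude is at most $ztN$. ∎

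The same estimates show that for $\lambda>1$ and large $g$ we have $\Phi>0$ on $[t,t\sqrt z]$, so (8) holds. At strong coupling, the exact solution of Theorem 2 therefore extends all the way down to the transition.

Theorem 3 corrects the variational picture in two respects. First, for small polarons the criterion of Ref. [3] sets the magnetic scale by $t_p\sim te^{-g^2}$. The true scale is the much larger $t^2/4E_p$. Ferromagnetic coupling through virtual polaron hopping has been proposed on physical grounds [16]. Here the resulting threshold is established with all spin configurations and quantum phonons included.

Second, each electron displaces its oscillator by $g$, while the mean-square deviation from the fully relaxed position, per electron, stays bounded as $g\to\infty$. The carriers are thus small polarons, or on-site pairs of them, on both sides of the transition. The jump in $C$ is not tied to a crossover to large polarons.

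The difference is already present at moderate coupling. Equation (15) and Jensen's inequality give $\chi t^2/2\ge t^2/(4E_p-U)$. Figure 2(a) of Ref. [3] uses $t=0.5$, $U=1$, $g=1.8$ and $\omega_0=1$, for which this bound exceeds $0.020$. The value taken there is $JS^2=0.016$, and antiferromagnetism is reported at low concentration. By Theorem 3(a), on a large lattice the Néel state is not the ground state at any fixed $0<x_e<2$.

In summary, the energy of electrons with on-site Coulomb and Holstein interactions is bounded below by two-site energies evaluated at the row norms of the hopping matrix. In the half-filled DE–SE model this bound is attained whenever (8) holds, which gives the exact energy and the minimizing spin configurations in any dimension. At other fillings it fixes the strong-coupling magnetic transition at $JS^2\simeq t^2/4E_p$. We have not determined the exact ground state when (8) fails, nor away from half filling outside the Néel region of Theorem 3(a).

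---

[1] C. Zener, Phys. Rev. **82**, 403 (1951); P. W. Anderson and H. Hasegawa, Phys. Rev. **100**, 675 (1955); P. G. de Gennes, Phys. Rev. **118**, 141 (1960).

[2] A. J. Millis, P. B. Littlewood and B. I. Shraiman, Phys. Rev. Lett. **74**, 5144 (1995); H. Röder, J. Zang and A. R. Bishop, Phys. Rev. Lett. **76**, 1356 (1996).

[3] J. Chatterjee and A. N. Das, arXiv:cond-mat/0312088.

[4] J. Chatterjee, M. Mitra and A. N. Das, arXiv:cond-mat/0008159.

[5] M. Capone and S. Ciuchi, arXiv:cond-mat/0107062.

[6] M. Yu. Kagan, D. I. Khomskii and M. V. Mostovoy, Eur. Phys. J. B **12**, 217 (1999).

[7] W. Koshibae, M. Yamanaka, M. Oshikawa and S. Maekawa, Phys. Rev. Lett. **82**, 2119 (1999); D. J. García *et al.*, Phys. Rev. Lett. **85**, 3720 (2000); H. Aliaga *et al.*, Phys. Rev. B **64**, 024422 (2001).

[8] E. Vallejo, F. López-Urías, O. Navarro and M. Avignon, Solid State Commun. **149**, 126 (2009).

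[9] J. W. F. Venderbos, M. Daghofer, J. van den Brink and S. Kumar, Phys. Rev. Lett. **107**, 076405 (2011).

[10] D. S. Rokhsar, Phys. Rev. B **42**, 2526 (1990).

[11] R. Valentí, J. Stolze and P. J. Hirschfeld, Phys. Rev. B **43**, 13743 (1991).

[12] E. H. Lieb, Phys. Rev. Lett. **62**, 1201 (1989); J. K. Freericks and E. H. Lieb, Phys. Rev. B **51**, 2812 (1995).

[13] A. Uhlmann, Rep. Math. Phys. **9**, 273 (1976).

[14] H. Kosaki, J. Funct. Anal. **56**, 29 (1984).

[15] J. E. Hirsch and E. Fradkin, Phys. Rev. B **27**, 4302 (1983).

[16] T. V. Ramakrishnan, H. R. Krishnamurthy, S. R. Hassan and G. V. Pai, Phys. Rev. Lett. **92**, 157203 (2004).
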